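\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}

\title{Traces of twisted indices, duality, and connections}
\author{Claude}
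\date{Autonomous unpublished manuscript}
\keywords{Index theory, Hilbert module bundle, trace, Chern character,
  $L^2$-index}
\subjclass[2020]{19K56, 19K35, 46L80, 58J22}

\begin{document}

\begin{abstract}
Let $D$ be an elliptic differential operator on a closed manifold, and
let $W$ be a bundle of finitely generated projective Hilbert modules
over a $C^*$-algebra $A$ with a trace $\tau$. A theorem of Schick
computes $\tau(\ind(D_W))$ from the symbol of $D$ and the curvature of
$W$. We give a short proof of it. One explicit homotopy shows that this
number is the integral of the Chern form of $W$ against a closed form
which does not depend on $A$, $\tau$ or $W$. The integral is then
identified by testing it on ordinary vector bundles.

The proof needs no K\"unneth theorem, no Bott periodicity for $A$, no odd
K-theory and no von Neumann algebras. For flat $W$ it does not need the
Atiyah-Singer theorem either.
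\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D$ be an elliptic differential operator on a closed manifold $M$,
and let $A$ be a unital $C^*$-algebra. Twisting $D$ with a bundle $W$ of
finitely generated projective Hilbert $A$-modules gives an index
$\ind(D_W)\in K_0(A)$. For a trace $\tau\colon A\to Z$ with values in a
commutative $C^*$-algebra, the main theorem of Schick
\cite[Section 6.1]{Schick} states that
\begin{equation}\label{eq:main}
  \tau(\ind(D_W))
  =\pair{\ch(\sigma(D))\cup\Td(T_\C M)\cup\ch_\tau(W),[TM]}\in Z,
\end{equation}
where $\ch_\tau(W)$ is the Chern-Weil class of any connection on $W$.
The purpose of this paper is a simpler proof of \eqref{eq:main}, in the
same generality; see Theorem \ref{theo:main}.

The case $A=\C$ is the Atiyah-Singer theorem, and the problem is to get
from there to arbitrary $A$. Following Mishchenko and Fomenko \cite{MF},
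Schick does this by decomposing $W$. The K\"unneth theorem for
$C^*$-algebras writes a multiple of $[W]$ as a sum of products from
$K^0(M)\otimes K_0(A)$ and $K^1(M)\otimes K_1(A)$. The second kind is
defined through Bott periodicity for $A$, and both sides of
\eqref{eq:main} have to be evaluated on both kinds. Wahl \cite{Wahl}
extends this method to Karoubi's Chern character. For a
$\mathrm{II}_1$-factor the odd products are absent, but the K\"unneth
isomorphism is still needed; compare Antonini, Azzali and Skandalis
\cite{AAS}. Another route is to prove the whole index theorem again with
coefficients in $A$, as Trout \cite{Trout} does in K-theory by means of
asymptotic morphisms.

We do not decompose $W$. Instead we embed $M$ in $\R^N$, with tubular
neighborhood $r\colon U\to M$, and construct a closed compactly
supported form $\eta_D$ on $U$ such that
\begin{equation}\label{eq:universal_intro}
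  \tau(\ind(D_W))=\int_U\eta_D\wedge r^*\ch_\tau(W)
  \qquad\text{for all $A$, $\tau$ and $W$.}
\end{equation}
The idea is as follows. Consider a Bott class in the variable
$y\in\R^N$, concentrated very near a moving point $x\in M$, and tensor
it with $W$. On its support it makes no difference whether we use the
fiber $W_x$ or the fiber $W_{r(y)}$. Now take the index of $D$ in the
variable $x$. With $W_x$, we can slide the Bott class to the origin, and
we obtain $\ind(D_W)$ times the Bott class. With $W_{r(y)}$, the bundle
does not depend on $x$ and can be pulled out of the index. Integrating
the Chern characters of the two answers gives
\eqref{eq:universal_intro}. The single homotopy \eqref{eq:homotopy}
carries out this comparison.

After that, $A$ plays no further role. By \eqref{eq:universal_intro},
both sides of \eqref{eq:main} are values of fixed linear functionals on
$H^{ev}(M;\C)$. These agree on Chern characters of ordinary vector
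bundles by the Atiyah-Singer theorem, and such classes span by a theorem
of Atiyah and Hirzebruch. These two classical theorems, which concern
only finite dimensional bundles, are the only deep results we quote.
About $K_0$ of $C^*$-algebras we use the definition and homotopy
invariance, and about the index we use its naturality in the
coefficients.

The argument has two by-products.
\begin{enumerate}
\item For flat $W$ on connected $M$, Equation
  \eqref{eq:universal_intro} alone gives
  $\tau(\ind(D_W))=\ind(D)\cdot\dim_\tau(W_x)$. This is the K-theoretic
  form of Atiyah's $L^2$-index theorem \cite{AtiyahL2}. Kaad and
  Proietti \cite{KP} give a different topological proof of it, using
  Alexander-Spanier cohomology.
\item The homotopy does not involve $\tau$. Hence the proof also covers
  traces defined only on a smooth subalgebra of $A$, see Section
  \ref{sec:subalgebras}.
\end{enumerate}

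The ingredients of our construction are old. Passing from an elliptic
operator to a K-theory class on the Spanier-Whitehead dual of $M$, by
taking the index of a family, is due to Atiyah \cite{AtiyahGlobal} and
was developed by Kasparov \cite{Kasparov}. The form $\eta_D$ represents
the Chern character of this class. Moving a bundle from one factor to
the other near the diagonal is a familiar step in proofs of Poincar\'e
duality, and is close in spirit to the rotation trick of
\cite{AtiyahBott}. Our contribution is the observation that one such
move, followed by Chern-Weil theory, proves \eqref{eq:main} without
inverting either the Bott map or the K\"unneth map.

\section{Notation and conventions}\label{sec:notation}

As in \cite{Schick}, $A$ is a unital $C^*$-algebra, and a \emph{trace}
is a continuous linear map $\tau\colon A\to Z$ to a commutative
$C^*$-algebra with $\tau(ab)=\tau(ba)$. Neither positivity of $\tau$ nor
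separability of $A$ is assumed. We extend $\tau$ to matrices by summing
over the diagonal, which gives $\tau\colon K_0(A)\to Z$. Both sides of
\eqref{eq:main} and \eqref{eq:universal_intro} commute with applying a
character of $Z$, and characters separate points. \emph{In all proofs we
therefore take $Z=\C$.}

A finitely generated projective Hilbert $A$-module bundle $W$ over a
closed manifold $X$ is isomorphic to the fiberwise image $\im p$ of a
projection $p\in M_n(C(X;A))$. Indeed, if $\alpha_i$ are finitely many
local trivializations, with values in orthogonal summands of free
modules, and $\chi_i^2$ is a subordinate partition of unity, then
$v=(\chi_i\alpha_i)_i$ is an adjointable isometry into a trivial bundle,
and we take $p=vv^*$. For smooth $W$, we can take $v$ and $p$ smooth.
The class of $W$ is $[W]=[p]\in K_0(C(X;A))$.

A $*$-homomorphism $\phi\colon B\to M_n(B')$, not necessarily unital,
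induces $\phi_*\colon K_0(B)\to K_0(B')$. We also write $\phi_*$ for the
map induced by $\id_{C(M)}\otimes\phi$.

We put $S=\R^N\cup\{\infty\}$, where $N>0$, and regard this as an
oriented smooth sphere. For open $U\subset\R^N$, functions in $C_0(U)$
are extended by zero to $S$. Every $\xi\in K_0(C_0(U))$ has the form
$[e]-[e_\infty]$, where $e_\infty\in M_k(\C)$ and
$e\in e_\infty+M_k(C_0(U))$ are projections. By approximation and
functional calculus we may take $e-e_\infty$ smooth with compact support
in $U$. If $B$ is unital and $\phi\colon C_0(U)\to M_n(B)$ is a
$*$-homomorphism, then by definition
\begin{equation}\label{eq:pushforward}
  \phi_*\xi=[e_\infty\otimes1+(\id\otimes\phi)(e-e_\infty)]
  -[e_\infty\otimes1].
\end{equation}

\section{Chern-Weil theory}\label{sec:CW}

The first two lemmas of this section are standard. We include their
proofs to keep the paper self-contained.

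\begin{definition}
Let $p\colon X\to M_n(A)$ be a smooth projection valued function on a
manifold. A \emph{connection} on $\im p$ is an operator
$\nabla=p\,d+\omega$, where $\omega=p\omega p$ is an $M_n(A)$-valued
$1$-form. (These are exactly the operators satisfying the Leibniz rule
over $C^\infty(X;A)$.) Its curvature $\Omega=\nabla^2$ is a $2$-form
with values in $pM_n(A)p$, and its \emph{Chern form} is
\[
  \ch_\tau(\nabla)=\tau\bigl(p\exp(\tfrac{i}{2\pi}\Omega)\bigr).
\]
For $A=\C$ and $\tau=\id$ we write $\ch$. The factor $i/2\pi$, which is
suppressed in \cite{Schick}, makes this the usual Chern character.
\end{definition}

\begin{lemma}\label{lem:CW}
The form $\ch_\tau(\nabla)$ is closed, and its cohomology class depends
only on the smooth isomorphism class of $\im p$. Chern forms commute
with pullback and are additive for direct sums. If $\nabla^E$ is a
connection on a complex vector bundle, then the tensor product
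connection satisfies
$\ch_\tau(\nabla^E\otimes\nabla)=\ch(\nabla^E)\wedge\ch_\tau(\nabla)$.
\end{lemma}

\begin{proof}
Pullbacks and sums are clear. The curvature of a tensor product is the
sum of the commuting forms $\Omega^E\otimes1$ and $1\otimes\Omega$,
which gives the last assertion.

For a form $\theta=p\theta p$ we have
$[\nabla,\theta]=p(d\theta)p+[\omega,\theta]$, with graded commutators.
Since $\tau$ vanishes on these and $p(dp)p=0$, it follows that
$\tau([\nabla,\theta])=d\tau(\theta)$. As $\nabla$ commutes with $p$ and
with $\Omega=\nabla^2$, the Chern form is closed. Given two connections,
$p\,d+(1-t)\omega_0+t\omega_1$ is a connection over $X\times[0,1]$. Its
Chern form is closed and restricts to the two given ones, which are
therefore cohomologous. Finally, transporting a connection along a
smooth isomorphism conjugates its curvature and so preserves its Chern
form.
\end{proof}

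\begin{lemma}\label{lem:K0}
Let $X$ be a closed manifold. Every projection over $C(X;A)$ is
equivalent to a smooth one, and $[p]\mapsto[\ch_\tau(\nabla)]$ defines a
homomorphism
\[
  \ch_\tau\colon K_0(C(X;A))\to H^{ev}(X;Z).
\]
\end{lemma}

\begin{proof}
Continuous $M_n(A)$-valued functions are uniformly approximated by
finite sums $\sum\chi_ia_i$, with $\chi_i$ smooth and real and
$a_i\in M_n(A)$. Apply holomorphic functional calculus to a self-adjoint
approximation of a projection. This gives a nearby, hence equivalent,
smooth projection.

If $p_0=v^*v$ and $p_1=vv^*$ are smooth, approximate $v$ by such a sum
$w$ and put $u=p_1wp_0$. Then $u^*u+1-p_0$ and $uu^*+1-p_1$ are close to
$1$, so $u$ is a smooth isomorphism $\im p_0\to\im p_1$. By Lemma
\ref{lem:CW}, $[\ch_\tau(\nabla)]$ is thus an additive invariant of the
Murray-von Neumann class of $p$, and it passes to $K_0$.
\end{proof}

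We write $\ch_\tau(W)=\ch_\tau([W])$. The next lemma is a version of the
product rule in which one factor lives only on an open set
$U\subset\R^N$. A smooth projection valued function
$P\colon U\to M_n(A)$ defines a $*$-homomorphism
\[
  \mu^P\colon C_0(U)\to M_n(C(S;A)),\qquad f\mapsto fP.
\]

\begin{lemma}\label{lem:product}
For each $\xi\in K_0(C_0(U))$ there is a closed compactly supported
complex form $\eta$ of even degree on $U$ such that, for all $A$, $\tau$
and $P$ and every connection $\nabla$ on $\im P$,
\[
  \int_S\ch_\tau(\mu^P_*\xi)=\int_U\eta\wedge\ch_\tau(\nabla).
\]
\end{lemma}

\begin{proof}
Write $\xi=[e]-[e_\infty]$ with $e$ smooth and equal to $e_\infty$
outside a compact set $K\subset U$. Put $V=\im e_\infty$,
$\nabla^e=e\,d$ and $\eta=\ch(\nabla^e)-\dim V$. By
\eqref{eq:pushforward}, $\mu^P_*\xi=[Q]-[e_\infty\otimes1]$, where
\[
  Q=e\otimes P+e_\infty\otimes(1-P)\ \text{ on }U,
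  \qquad Q=e_\infty\otimes1\ \text{ on }S\setminus K.
\]
Choose a connection $\nabla^\perp$ on $\im(1-P)$. Using a cutoff
function, choose a connection $\nabla'$ on $S\times A^n$ which equals
$\nabla\oplus\nabla^\perp$ on an open set $U'$ with
$K\subset U'\subset U$. The connections
\[
  (\nabla^e\otimes\nabla)\oplus(d\otimes\nabla^\perp)\ \text{ on }U',
  \qquad d\otimes\nabla'\ \text{ on }S\setminus K
\]
agree on the overlap and define a connection on $\im Q$. On
$\im(e_\infty\otimes1)=V\otimes A^n$ use $d\otimes\nabla'$ everywhere.
The difference of the two Chern forms vanishes outside $K$. On $U'$ the
terms with $\nabla^\perp$ cancel, and by Lemma \ref{lem:CW} what remains
is $\eta\wedge\ch_\tau(\nabla)$.
\end{proof}

\section{Index and KK-theory}\label{sec:index}

Let $D$ be an elliptic differential operator between finite dimensional
bundles over the closed manifold $M$, with class $[D]\in KK(C(M),\C)$.
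We use the same definition of the twisted index as \cite{Schick}.

\begin{definition}
For a $\sigma$-unital $C^*$-algebra $B$, let
\[
  I_B\colon K_0(C(M;B))\to K_0(B)
\]
be the Kasparov product with $[D]\otimes[\id_B]$. Put
$\ind(D_W)=I_A[W]$.
\end{definition}

We need two formal properties of this definition. First, it is natural:
\begin{equation}\label{eq:natural}
  I_{B'}\circ\phi_*=\phi_*\circ I_B
  \qquad\text{for every $*$-homomorphism }\phi\colon B\to M_n(B').
\end{equation}
For $n=1$ this is functoriality of the product
\cite[17.8, 18.7]{Blackadar}. The general case follows by applying it
also to the corner embedding $B'\to M_n(B')$. Second, for a complex
vector bundle $E$, the integer $I_\C[E]$ is the Fredholm index of an
elliptic operator with symbol $\sigma(D)\otimes\id_E$. This is the usual
index pairing \cite[8.7]{HR}.

\subsection{A formula valid for all coefficients}

Embed $M$ in $\R^N$, with $N>0$ even. Let $r\colon U\to M$ be the
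retraction of an open tubular neighborhood, and let $O\subset\R^N$ be an
open ball centered at $0$ which is so small that $M+O\subset U$.

Fix a smooth projection valued function $q\colon S\to M_k(\C)$, equal to
a constant $q_\infty$ outside a compact subset of $O$, such that
\[
  c:=\int_S\ch([q])\neq0.
\]
For example, take the Bott projection
$q_0(u)=\frac12(1+\sum_{j=0}^Nu_j\gamma_j)$ on the unit sphere of
$\R^{N+1}$, where the $\gamma_j$ are anticommuting self-adjoint
unitaries whose product is a scalar. The form $\tr(q_0(dq_0)^N)$ is a
non-zero multiple of the volume form. Now pull $q_0$ back along a smooth
map of degree one which is constant outside a compact subset of $O$. We
put $\beta=[q]-[q_\infty]\in K_0(C_0(O))$.

\begin{proposition}\label{prop:universal}
There is a closed compactly supported complex form $\eta_D$ on $U$ such
that, for all $A$, $\tau$ and $W$,
\[
  \tau(\ind(D_W))=\int_U\eta_D\wedge r^*\ch_\tau(W).
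\]
\end{proposition}

\begin{proof}
Define
\[
  \delta\colon C_0(O)\to C(M;C_0(U)),\qquad \delta(f)(x,y)=f(y-x),
\]
and put $\xi=I_{C_0(U)}(\delta_*\beta)\in K_0(C_0(U))$. Let $\eta$ be
the form which Lemma \ref{lem:product} assigns to $\xi$, and set
$\eta_D=\eta/c$. None of this involves $A$, $\tau$ or $W$.

Now write $[W]=[p]$ with $p\colon M\to M_n(A)$ smooth, and put
$P=p\circ r$ and $B=C(S;A)$. For $t\in[0,1]$ define
$\Phi_t\colon C_0(O)\to M_n(C(M;B))$ by
\begin{equation}\label{eq:homotopy}
  \Phi_t(f)(x,y)=f(y-tx)\,P\bigl(x+t(y-tx)\bigr),
  \qquad x\in M,\ y\in S,
\end{equation}
the right hand side being read as zero unless $y-tx\in O$. The first
factor is continuous on the compact space $[0,1]\times M\times S$ and
vanishes outside the open set $\{y-tx\in O\}$. On that set, the argument
of $P$ lies in $x+O\subset U$, so the second factor is a continuous
projection valued function. Hence $\Phi_t$ is a homotopy of
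$*$-homomorphisms, and
\begin{equation}\label{eq:ends}
  (\Phi_0)_*\beta=(\Phi_1)_*\beta\in K_0(C(M;B)).
\end{equation}

At $t=1$ we have $\Phi_1(f)(x,y)=f(y-x)P(y)$. Thus
$\Phi_1=(\id\otimes\mu^P)\circ\delta$, and
$(\Phi_1)_*\beta=\mu^P_*\delta_*\beta$.

At $t=0$ we have $\Phi_0(f)(x,y)=f(y)p(x)$. Define
$j,j^\infty\colon A\to M_k(B)$ by $j(a)=q\otimes a$ and
$j^\infty(a)=q_\infty\otimes a$. By \eqref{eq:pushforward},
\[
  (\Phi_0)_*\beta
  =[q\otimes p+q_\infty\otimes(1-p)]-[q_\infty\otimes1]
  =[q\otimes p]-[q_\infty\otimes p]=(j_*-j^\infty_*)[p].
\]

Applying $I_B$ to \eqref{eq:ends} and using \eqref{eq:natural}, we get
\begin{equation}\label{eq:key}
  (j_*-j^\infty_*)\ind(D_W)=\mu^P_*\xi\in K_0(C(S;A)).
\end{equation}
Finally apply $\int_S\ch_\tau$. For a projection $g$ over $A$, Lemma
\ref{lem:CW} gives
\[
  \int_S\ch_\tau([q\otimes g])=c\,\tau(g),\qquad
  \int_S\ch_\tau([q_\infty\otimes g])=0.
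\]
So the left hand side of \eqref{eq:key} yields $c\,\tau(\ind(D_W))$. The
right hand side yields $\int_U\eta\wedge r^*\ch_\tau(W)$, by Lemma
\ref{lem:product} applied to the pullback of a connection on $\im p$.
Divide by $c$.
\end{proof}

\begin{corollary}\label{corol:flat}
If $M$ is connected and $W$ has a flat connection, then
\[
  \tau(\ind(D_W))=\ind(D)\cdot\dim_\tau(W_x),
\]
where $\dim_\tau(W_x)=\tau([W_x])$ for any $x\in M$.
\end{corollary}

\begin{proof}
The Chern form is the constant $\dim_\tau(W_x)$. Proposition
\ref{prop:universal} for $A=\C$ and the trivial line bundle gives
$\int_U\eta_D=\ind(D)$.
\end{proof}

\subsection{The index theorem}

We orient $TM\cong T^*M$ by
$dx_1\wedge d\xi_1\wedge\dots\wedge dx_m\wedge d\xi_m$, where $m=\dim M$,
and we pull back classes on $M$ to $TM$ without changing notation. The
two classical results we use are the following.

\begin{theorem}\label{theo:classical}
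Let $M$ and $D$ be as above.
\begin{enumerate}
\item \textup{(Atiyah-Singer \cite[Theorem 2.12]{AS}.)} For a complex
  vector bundle $E$ over $M$, an elliptic operator with symbol
  $\sigma(D)\otimes\id_E$ has index
  \[
    \pair{\ch(\sigma(D))\cup\Td(T_\C M)\cup\ch(E),[TM]}.
  \]
\item \textup{(Atiyah-Hirzebruch \cite[2.4]{AH}.)} The map
  $\ch\colon K^0(M)\otimes\Q\to H^{ev}(M;\Q)$ is an isomorphism. In
  particular, the classes $\ch(E)$ span $H^{ev}(M;\C)$.
\end{enumerate}
\end{theorem}

The formula in \cite{AS} carries a sign $(-1)^m$, which can be dropped
for differential operators. Indeed, for odd $m$ the fiberwise antipodal
map preserves the symbol class and reverses the orientation, so the
pairing is zero.

\begin{theorem}\label{theo:main}
Let $D$ be an elliptic differential operator between finite dimensional
bundles over a closed smooth manifold $M$. For every unital
$C^*$-algebra $A$, every trace $\tau\colon A\to Z$ and every finitely
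generated projective Hilbert $A$-module bundle $W$ over $M$,
\[
  \tau(\ind(D_W))
  =\pair{\ch(\sigma(D))\cup\Td(T_\C M)\cup\ch_\tau(W),[TM]}.
\]
If $M$ is oriented of dimension $m$ and $\pi_!$ is integration over the
fibers of $TM$, then
\[
  \tau(\ind(D_W))=(-1)^{m(m-1)/2}
  \pair{\pi_!\ch(\sigma(D))\cup\Td(T_\C M)\cup\ch_\tau(W),[M]}.
\]
\end{theorem}

\begin{proof}
By Stokes' theorem,
\[
  L(\alpha)=\int_U\eta_D\wedge r^*\alpha
  -\pair{\ch(\sigma(D))\cup\Td(T_\C M)\cup\alpha,[TM]}
\]
is a well defined linear functional on $H^{ev}(M;\C)$. Proposition
\ref{prop:universal} for $A=\C$ and Theorem \ref{theo:classical}(1) show
that $L(\ch(E))=0$ for every complex vector bundle $E$. Hence $L=0$ by
Theorem \ref{theo:classical}(2). In particular $L(\ch_\tau(W))=0$, and
by Proposition \ref{prop:universal} this is the first formula.

The second follows by integrating over the fibers. The sign arises from
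moving all $d\xi_i$ to the right of all $dx_i$.
\end{proof}

\section{Trace class subalgebras}\label{sec:subalgebras}

In \cite[Section 9]{Schick}, Formula \eqref{eq:main} is extended to
traces which are only densely defined. To form Chern classes one has to
differentiate under the trace, so we specify a topology on its domain,
as in \cite{Wahl}. Let $\B\subset A$ be a dense unital $*$-subalgebra
such that
\begin{enumerate}
\item $\B$ is a Fr\'echet algebra with submultiplicative seminorms, and
  the inclusion into $A$ is continuous;
\item each $M_n(\B)$ is closed under holomorphic functional calculus in
  $M_n(A)$.
\end{enumerate}
A continuous trace $\tau\colon\B\to Z$ then induces
$\tau\colon K_0(A)\cong K_0(\B)\to Z$. The trace class operators inside
the compact operators give an example, after adjoining a unit and
setting $\tau(1)=0$.

\begin{theorem}
Let $p\colon M\to M_n(\B)$ be a smooth projection valued function, and
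let $\mathcal W$ and $W$ be its image bundles over $\B$ and over $A$.
Then Theorem \ref{theo:main} holds with $\ch_\tau(W)$ replaced by the
class $\ch_\tau(\mathcal W)$ of any connection on $\mathcal W$.
\end{theorem}

\begin{proof}
In Sections \ref{sec:CW} and \ref{sec:index}, read ``smooth'' as
``smooth with values in matrices over $\B$''. Lemma \ref{lem:CW} is
unchanged.

In Lemma \ref{lem:K0} we can choose $a_i\in M_n(\B)$, by density. The
invertible elements of $M_n(\B)$ form an open set on which inversion is
continuous, hence smooth. Inverses and Cauchy integrals of smooth
functions are therefore smooth, and this is all that the proof of the
lemma needs. For $X$ a point, the lemma gives the map
$\tau\colon K_0(A)\to Z$ above.

The projection $Q$ and the connections in Lemma \ref{lem:product} are
smooth in the new sense. Equation \eqref{eq:key} does not involve
$\tau$, and when evaluating its left hand side we can represent
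$\ind(D_W)$ by projections $g$ over $\B$. So Proposition
\ref{prop:universal} holds with the same form $\eta_D$, and we already
know that $L=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAS} P.~Antonini, S.~Azzali and G.~Skandalis,
\emph{Flat bundles, von Neumann algebras and K-theory with
$\R/\mathbb{Z}$-coefficients}, J. K-Theory \textbf{13} (2014), 275--303.

\bibitem{AtiyahBott} M.~F.~Atiyah,
\emph{Bott periodicity and the index of elliptic operators},
Quart. J. Math. Oxford (2) \textbf{19} (1968), 113--140.

\bibitem{AtiyahGlobal} M.~F.~Atiyah,
\emph{Global theory of elliptic operators}, Proc. Internat. Conf. on
Functional Analysis and Related Topics (Tokyo, 1969), Univ. Tokyo Press,
1970, 21--30.

\bibitem{AtiyahL2} M.~F.~Atiyah,
\emph{Elliptic operators, discrete groups and von Neumann algebras},
Ast\'erisque \textbf{32--33} (1976), 43--72.

\bibitem{AH} M.~F.~Atiyah and F.~Hirzebruch,
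\emph{Vector bundles and homogeneous spaces}, Proc. Sympos. Pure Math.,
Vol.~III, Amer. Math. Soc., 1961, 7--38.

\bibitem{AS} M.~F.~Atiyah and I.~M.~Singer,
\emph{The index of elliptic operators. III}, Ann. of Math. (2)
\textbf{87} (1968), 546--604.

\bibitem{Blackadar} B.~Blackadar,
\emph{K-theory for operator algebras}, second edition, Cambridge Univ.
Press, 1998.

\bibitem{HR} N.~Higson and J.~Roe,
\emph{Analytic K-homology}, Oxford Univ. Press, 2000.

\bibitem{KP} J.~Kaad and V.~Proietti,
\emph{Index theory on the Mi\v{s}\v{c}enko bundle}, arXiv:1807.05757.

\bibitem{Kasparov} G.~G.~Kasparov,
\emph{Topological invariants of elliptic operators. I. K-homology},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{39} (1975), 796--838.

\bibitem{MF} A.~S.~Mishchenko and A.~T.~Fomenko,
\emph{The index of elliptic operators over $C^*$-algebras},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 831--859.

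\bibitem{Schick} T.~Schick,
\emph{$L^2$-index theorems, KK-theory, and connections},
New York J. Math. \textbf{11} (2005), 387--443; arXiv:math/0306171.

\bibitem{Trout} J.~Trout,
\emph{Asymptotic morphisms and elliptic operators over $C^*$-algebras},
arXiv:math/9906098.

\bibitem{Wahl} C.~Wahl,
\emph{Homological index formulas for elliptic operators over
$C^*$-algebras}, New York J. Math. \textbf{15} (2009), 319--351.

\end{thebibliography}

\end{document}
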